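\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Rscr}{\mathcal R}
\newcommand{\act}{\operatorname{act}}

\begin{document}

\title{\large\bf Concave Cocirculations in a Non-Convex Triangular Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Rscr$ be a polygon made of unit triangles of the triangular lattice. Which increments along the boundary of $\Rscr$ come from a function that is affine on each triangle and concave across each inner edge? For a triangle, Knutson, Tao and Woodward gave the answer in terms of {\em puzzles}, and Karzanov extended it to convex polygons.

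We remove the convexity assumption. We prove a puzzle criterion and an integrality theorem for an arbitrary polygon, possibly with holes, when supporting slopes are prescribed at a set of vertices that includes the reflex corners. At a corner of $240^\circ$ the boundary data supply such a slope. The original problem is thus solved for every polygon with no angle of $300^\circ$. This last restriction cannot be dropped: there are simple polygons of area $O(N)$ for which every integer description of the feasible boundary data has a coefficient of size at least $2^{N-1}$, and for which integer boundary data can force the denominator $2^N$.
\end{abstract}

\noindent{\sl Keywords\/}: Discrete concave function, Cocirculation, Hive, Puzzle, Saturation

\section{Introduction}\label{sec:intr}

Cut the plane into equilateral triangles with unit sides, called {\em little triangles}. Let $\Rscr$ be a connected polygon made of finitely many of them. It may be non-convex and may have holes; we only require its boundary to consist of disjoint simple closed curves. The vertices and edges of the little triangles in $\Rscr$ form a graph $G=(V(G),E(G))$, a {\em grid}. Those on the boundary of $\Rscr$ are {\em outer} and the others are {\em inner}. An outer vertex is a {\em corner} if the angle of $\Rscr$ there differs from $180^\circ$. A corner is {\em convex} if the angle is $60^\circ$ or $120^\circ$, and {\em reflex} if it is $240^\circ$ or $300^\circ$. A corner of $300^\circ$ is called a {\em notch}.

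A function on $\Rscr$ that is affine on each little triangle is {\em discrete concave} if it is concave on the union of any two little triangles with a common edge. Its increments along the edges form a {\em concave cocirculation}, and the increments along the outer edges form its {\em border}. Our subject is the following problem:
\begin{equation}\label{eq:problem}
\text{describe the borders of concave cocirculations in $G$.}
\end{equation}

When $\Rscr$ is a triangle, discrete concave functions are the {\em hives} of Knutson and Tao~\cite{KT}. Their borders are the triples of spectra of Hermitian matrices with zero sum, whose description was conjectured by Horn~\cite{Ho} and established in~\cite{Kl,KT}; see~\cite{MPW} for a recent treatment. Two combinatorial theorems are central here. The first, due to Knutson, Tao and Woodward~\cite{KTW}, describes the borders by a zero-sum condition, a monotone condition and one inequality for each {\em puzzle}. The second, the saturation theorem of~\cite{KT} (see also Buch~\cite{Bu}), says that an extendable integer border has an integer extension.

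Karzanov~\cite{K1} proved the puzzle criterion for every convex grid. In~\cite{K2} he sharpened the integrality theorem for convex grids by allowing integer values to be prescribed on some of the outer edges and on a set of little triangles. For a triangle, Bercovici, Li and Timotin~\cite{BLT} treated boundary values that are only confined to intervals. Puzzles of convex polygonal shape were studied further by Anderson~\cite{An}. As far as we know, all earlier criteria and integrality theorems for~\eqref{eq:problem} require $\Rscr$ to be convex.

The purpose of this paper is to find out what remains true without convexity. We work with a more general problem, in which the border may be given by bounds and a supporting slope is prescribed at some vertices, called {\em marked}. The results are as follows.
\begin{itemize}
\item For an arbitrary grid whose reflex corners are marked, solvability is characterized by puzzle inequalities (Theorem~\ref{tm:puzzle}), and solvable integer data admit an integer solution (Theorem~\ref{tm:int}). Inner vertices may be marked too, so the criterion is new for convex grids as well. It can be viewed as a counterpart, for discrete concave functions, of Rockafellar's cyclic monotonicity criterion~\cite{Ro}.
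\item Consequently, problem~\eqref{eq:problem} has a puzzle criterion and the integrality property in every grid without notches. In general the criterion needs two auxiliary real parameters per notch (Corollary~\ref{cor:border}).
\item One would like to have the same two statements for all grids, in terms of the border alone. This is impossible: notches can force exponentially large coefficients and denominators (Theorem~\ref{tm:notch}).
\end{itemize}

The proofs use nothing beyond linear programming duality. The language of cocirculations and tandems and the dual variables are taken from~\cite{K1}. The main step is a quantitative form of the largest lift argument of~\cite{KT,Bu}. That argument breaks down at reflex corners and marked vertices. We repair it by propagating each prescribed slope into the grid and relaxing the resulting bounds in proportion to the distance travelled.

Section~\ref{sec:prelim} fixes notation and states the general problem, and Section~\ref{sec:theorem} formulates the results. Section~\ref{sec:lp} shows how suitable dual solutions split into puzzles. Section~\ref{sec:lift} contains the lifting argument that produces such dual solutions. The positive results are proved in Section~\ref{sec:proof} and the negative one in Section~\ref{sec:notch}. Section~\ref{sec:concl} has some final remarks.

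\section{Preliminaries}\label{sec:prelim}

An {\em arc} is an edge of $G$ with one of its two orientations, and $\bar e$ is the reverse of the arc $e$. The {\em direction} of $e=(t,v)$ is the unit vector $\xi=v-t$. Write $\xi^+$ and $\xi^-$ for $\xi$ rotated by $60^\circ$ to the left and to the right, so that $\xi=\xi^++\xi^-$. A function $h$ on arcs is {\em skew} if $h(\bar e)=-h(e)$ for all $e$. For a set $S$ of arcs, $h(S)$ is the sum of $h$ over $S$.

A {\em little rhombus} is the union of two little triangles of $\Rscr$ with a common edge. This edge is its {\em diagonal}, and it joins the two obtuse vertices. A {\em piece} is a little triangle of $\Rscr$, a little rhombus, or the {\em exterior}, that is, the closure of the complement of $\Rscr$, holes included. Each piece $X$ has a set $\act(X)$ of {\em active} arcs. For a triangle and for the exterior, these are all the boundary arcs of $X$ that have $X$ on their left. For a rhombus, they are the two boundary arcs that have $X$ on their left and end at an obtuse vertex.

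A {\em cocirculation} is a skew real function $h$ with $h(\act(\Delta))=0$ for every little triangle $\Delta$. Any $f:V(G)\to\Rset$ generates the cocirculation $h_f(t,v)=f(v)-f(t)$. A cocirculation has this form if and only if its sum around each hole is zero, which is a condition on its border only. The {\em discrepancy} of a skew function $h$ at a rhombus $\rho$ is
\[
\delta_h(\rho):=h(\act(\rho)),
\]
and a cocirculation is {\em concave} if all its discrepancies are nonnegative. If $\rho$ has obtuse vertices $v,v'$ and acute vertices $a,a'$, then $\delta_{h_f}(\rho)=f(v)+f(v')-f(a)-f(a')$.

A pair $(e,e')$ of equally directed arcs is a {\em tandem} if they are opposite sides of a little rhombus $\rho$ and $e$ ends at an obtuse vertex of $\rho$. If $\xi$ is their direction, then $e'$ is the translate $e+\xi^+$ or $e+\xi^-$. For a cocirculation $h$,
\begin{equation}\label{eq:tandem}
\delta_h(\rho)=h(e)-h(e').
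\end{equation}

A {\em trapezoid at} $v$ is the union of three consecutive little triangles of $\Rscr$ around $v$. Its long side runs from $v-\xi$ to $v+\xi$ for some direction $\xi$, and $\pm\xi$ is called its {\em axis}. The axis is parallel to neither of the two edges inside the trapezoid. The two rhombi having these edges as diagonals lead from $(v-\xi,v)$ to $(v,v+\xi)$ by two tandems. So for a cocirculation $h$ their discrepancies add up to
\begin{equation}\label{eq:trap}
h(v-\xi,v)-h(v,v+\xi).
\end{equation}

A {\em mark} is a pair $(w,p)$, where $w$ is a vertex and $p$ is a linear function on the plane. A vertex may carry several marks. A mark is {\em integer} if $p$ is an integer on each of the six directions. Our data are a function $\sigma$ on the outer arcs with values in $\Rset\cup\{+\infty\}$ and a finite set $W$ of marks. A {\em solution} for $(\sigma,W)$ is a concave cocirculation $h$ such that
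\begin{align}
h(e)&\le\sigma(e) &&\text{for each outer arc $e$},\label{eq:bd}\\
h(w,v)&\le p(v-w) &&\text{for each $(w,p)\in W$ and each arc $(w,v)$}.\label{eq:mark}
\end{align}
If $\sigma$ is finite and skew, we call it a {\em border}; then~\eqref{eq:bd} says that $h$ extends $\sigma$. We always assume the {\em monotone condition}:
\begin{equation}\label{eq:monot}
\sigma(t,v)\ge\sigma(v,v')\quad\text{for outer arcs $(t,v),(v,v')$ of the same direction.}
\end{equation}
By~\eqref{eq:trap}, this is necessary for a border to be extendable. For general bounds it costs nothing, since $\sigma(v,v')$ may be replaced by the smaller of the two values.

Marks arise naturally at reflex corners.

\begin{statement}\label{st:reflex}
Let $h$ be a concave cocirculation and $w$ a reflex corner. If the angle at $w$ is $240^\circ$, let $p$ be the linear function that agrees with $h$ on the two outer arcs leaving $w$. If $w$ is a notch, let $p$ agree with $h$ on the middle one of the five little triangles at $w$. Then $h$ satisfies~\eqref{eq:mark} for $(w,p)$.
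\end{statement}

\begin{proof}
List the neighbours of $w$ in order as $a_0,a_1,\dots$ and put $y_k:=h(w,a_k)-p(a_k-w)$. Concavity gives $y_k\ge y_{k-1}+y_{k+1}$ for each inner edge $wa_k$. In the first case $y_0=y_4=0$. Adding the inequalities for $k=1,2$ gives $y_3\le0$. By symmetry $y_1\le0$, and then $y_2\le y_1-y_0\le0$. In the second case $y_2=y_3=0$. So $y_1\le y_2-y_3=0$ and $y_0\le y_1-y_2\le0$, and by symmetry $y_4,y_5\le0$.
\end{proof}

\section{Theorems}\label{sec:theorem}

A {\em route} from a vertex $w$ to an arc $e$ is a sequence of arcs $e_0,\dots,e_m=e$, $m\ge0$, in which $e_0$ leaves $w$ and each pair $(e_{k-1},e_k)$ is a tandem. If one exists, $e$ is {\em reachable} from $w$. The {\em capacity} $c(e)$ of an arc $e$ with direction $\xi$ is the least of the following numbers:
\begin{equation}\label{eq:cap}
\sigma(e),\ \text{if $e$ is outer};\qquad p(\xi),\ \text{for each $(w,p)\in W$ with $e$ reachable from $w$}.
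\end{equation}
The minimum of the empty set is $+\infty$. By~\eqref{eq:tandem}, a concave cocirculation $h$ is a solution if and only if $h\le c$.

\medskip
\noindent{\bf Definition.} A {\em puzzle} $\Pi$ is a set of pieces with pairwise disjoint interiors. An arc is active in $\Pi$ if it is active for one of its pieces. The {\em boundary} $b(\Pi)$ is the set of arcs $e$ such that $e$ is active in $\Pi$ and $\bar e$ is not.

\begin{theorem}\label{tm:puzzle}
Let $G$ be any grid, let $\sigma$ satisfy~\eqref{eq:monot}, and let $W$ contain a mark at every reflex corner. Then $(\sigma,W)$ has a solution if and only if
\begin{align}
c(e)+c(\bar e)&\ge0\qquad\text{for each arc $e$},\label{eq:pair}\\
c(b(\Pi))&\ge0\qquad\text{for each puzzle $\Pi$}.\label{eq:puz}
\end{align}
\end{theorem}

\begin{theorem}\label{tm:int}
Under the same hypotheses, suppose that the marks and the finite values of $\sigma$ are integer. If $(\sigma,W)$ has a solution, then it has an integer solution.
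\end{theorem}

For a border $\sigma$, let $W_\sigma$ consist of one mark $(w,p)$ at each corner $w$ of $240^\circ$, where $p$ agrees with $\sigma$ on the two outer arcs leaving $w$. If $e_1,e_2$ are the outer arcs entering $w$, then the values of $p$ on the three inner arcs leaving $w$ are $\sigma(e_1)$, $\sigma(e_1)+\sigma(e_2)$ and $\sigma(e_2)$. In particular, $W_\sigma$ is integer when $\sigma$ is. Statement~\ref{st:reflex} and the two theorems give the following answer to~\eqref{eq:problem}.

\begin{corollary}\label{cor:border}
Let $\sigma$ be a border satisfying~\eqref{eq:monot}.

{\rm(a)} If $G$ has no notches, then $\sigma$ extends to a concave cocirculation if and only if \eqref{eq:pair} and \eqref{eq:puz} hold for $(\sigma,W_\sigma)$. If $\sigma$ is integer and extendable, it has an integer extension.

{\rm(b)} For arbitrary $G$, the border $\sigma$ is extendable if and only if one can add to $W_\sigma$ one mark at each notch so that \eqref{eq:pair} and \eqref{eq:puz} hold.
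\end{corollary}

Expanding the minima in~\eqref{eq:cap} turns (a) into a finite system of linear inequalities in $\sigma$. Their coefficients are integers, and in each inequality the absolute values of the coefficients add up to at most $2|E(G)|$. Nothing of the kind is true when notches are allowed. In the next theorem, borders are written with one variable for each outer edge.

\begin{theorem}\label{tm:notch}
For every $N\ge1$ there is a simply connected grid $G_N$ with $40N+12$ little triangles and $2N$ notches such that:

{\rm(a)} every finite system of linear inequalities with integer coefficients that describes the extendable borders has a coefficient of absolute value at least $2^{N-1}$;

{\rm(b)} some integer border is extendable, but each of its extensions takes a value with denominator $2^N$.
\end{theorem}

\noindent{\bf Remark.} Let $G$ be convex, $W=\emptyset$ and $\sigma$ a border. Inner arcs have infinite capacity, so only puzzles whose boundary consists of outer arcs matter. The set of all little triangles and the exterior alone are two such puzzles, and together they give the zero-sum condition. Given this condition, the exterior can be deleted from a puzzle without changing its inequality. In a remaining puzzle, label an edge by 1 if it carries an active arc and by 0 otherwise. This gives exactly the puzzles of~\cite{KTW,K1}. So Theorem~\ref{tm:puzzle} contains the main theorem of~\cite{K1}.

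Likewise, Theorem~\ref{tm:int} contains~\cite[Theorem 1.2]{K2}. Given a concave cocirculation $h$ in a convex grid, take $\sigma=\lceil h\rceil$ on the outer arcs, and mark the three vertices of each little triangle on which $h$ is integer with the slope of that triangle.

\medskip
To see an inequality of a new kind, let $\Rscr$ be simply connected and let an outer arc $e$ enter a corner $w$ of $240^\circ$. Prolong $e$ beyond $w$ until it first meets the boundary, after $k$ edges, at a vertex $w'$. Let $\Pi$ consist of all little triangles in the part of $\Rscr$ cut off on the left of this chord. Then $b(\Pi)$ consists of the $k$ arcs of the chord, each of capacity at most $\sigma(e)$, and a boundary path $Q$ from $w'$ to $w$. We obtain
\[
k\,\sigma(e)+\sigma(Q)\ge0 .
\]

\section{Linear Programming Approach}\label{sec:lp}

Assign a variable $z(\Delta)\in\Rset$ to each little triangle, $g(\rho)\ge0$ to each little rhombus and $d(e)\ge0$ to each arc. Call $(z,g,d)$ a {\em dual solution} if
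\begin{equation}\label{eq:dual}
\sum_\Delta z(\Delta)\,h(\act(\Delta))+\sum_\rho g(\rho)\,\delta_h(\rho)=\sum_e d(e)\,h(e)\qquad\text{for all skew $h$.}
\end{equation}
Call it {\em simple} if the rhombi with $g(\rho)>0$ have pairwise disjoint interiors and $d$ vanishes on both arcs of each of their diagonals.

A simple dual solution can be sliced into puzzles. The slicing resembles the passage from the multi-label puzzles of~\cite{KP} to ordinary ones.

\begin{lemma}\label{lm:slice}
Let $c$ be a finite function on arcs satisfying \eqref{eq:pair} and \eqref{eq:puz}. Then $\sum_e d(e)c(e)\ge0$ for every simple dual solution $(z,g,d)$.
\end{lemma}

\begin{proof}
If the exterior is on the left of an arc $e$, put $y(e):=0$. If a little triangle $\Delta$ is on its left, put
\[
y(e):=z(\Delta)+\sum\big(g(\rho):e\in\act(\rho)\big).
\]
Then~\eqref{eq:dual} says that $y(e)-y(\bar e)=d(e)-d(\bar e)$ for all $e$. Let $g(\rho)>0$. By simplicity, the diagonal of $\rho$ is not a side of a rhombus with positive $g$, and $d$ vanishes on it. Hence $z$ takes the same value $z(\rho)$ on both halves of $\rho$.

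For real $\lambda$, let $\Pi_\lambda$ consist of the triangles with $z(\Delta)>\lambda$, the rhombi with $g(\rho)>0$ and $z(\rho)\le\lambda<z(\rho)+g(\rho)$, and the exterior if $\lambda<0$. This is a puzzle, and its active arcs are those with $y(e)>\lambda$. So $e\in b(\Pi_\lambda)$ exactly when $y(\bar e)\le\lambda<y(e)$. The set of such $\lambda$ has length $d(e)-\min\{d(e),d(\bar e)\}$. Therefore
\[
\sum_e d(e)c(e)=\int_{-\infty}^{\infty}c(b(\Pi_\lambda))\,d\lambda+\sum_{\{e,\bar e\}}\min\{d(e),d(\bar e)\}\big(c(e)+c(\bar e)\big)\ge0. \qedhere
\]
\end{proof}

It remains to show that unsolvable data have a simple certificate. We obtain it by complementary slackness, from a well-chosen point of a relaxed problem.

\section{Routes and Lifting}\label{sec:lift}

Consider a route from $w$ to an arc $e$ with direction $\xi$. Each of its steps is a translation by $\xi^+$ or by $\xi^-$, and we call it a $+$~step or a $-$~step. If there are $i$ and $j$ of these, respectively, then the tail of $e$ is $w+i\xi^++j\xi^-$. So the {\em type} $(i,j)$ depends only on $w$ and $e$. Put
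\[
\ell(w,e):=\max\{i,j\}.
\]
The arcs of a route have distinct tails, so $\ell(w,e)\le n-1$, where $n:=|V(G)|$.

Two consecutive steps of opposite signs lead from an arc $(t-\xi,t)$ to $(t,t+\xi)$. Their rhombi form a trapezoid at $t$, on the left of these arcs for the order $+,-$ and on the right for the order $-,+$. We call $t$ a {\em pivot} of the route.

\begin{lemma}\label{lm:route}
Let $e$ be reachable from $w$ with type $(i,j)$, and suppose that no route from $w$ to $e$ has a reflex corner as a pivot.

{\rm(a)} If $i>j$, then some route from $w$ to $e$ ends with a $+$~step. If $j>i$, then some route ends with a $-$~step.

{\rm(b)} If $i=j$ and $e$ is inner, then $w+\xi,w+2\xi,\dots,w+i\xi$ are inner vertices.
\end{lemma}

\begin{proof}
The hypothesis passes to every arc on a route from $w$ to $e$. It implies that a pivot lying in at least four little triangles of $\Rscr$ is an inner vertex. Let $t$ be the tail of $e$.

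(a) Let $i>j$ and use induction on $i+j$. Suppose a route to $e$ ends with a $-$~step. Its previous arc has type $(i,j-1)$. By induction that arc can be reached by a $+$~step from the arc $e'=(t-\xi,t)$ of type $(i-1,j-1)$, and $e'$ can in turn be reached by a $+$~step. So some route to $e$ ends with $+,+,-$. The last two steps give three triangles at $t$ on the left of $e'$ and $e$. The step before them gives a triangle on the right of $e'$. Hence the pivot $t$ is inner, and we may replace the last two steps by $-,+$. The case $j>i$ is symmetric.

(b) Let $i\ge1$. Applying (a) to the last but one arc of a route, we get a route whose last two steps have opposite signs. So $t=w+i\xi$ is a pivot with three triangles on one side of $e$. Since $e$ is inner, there is a fourth triangle on the other side, and so $t$ is inner. The arc $(t-\xi,t)$ is then inner, lies on the route and has type $(i-1,i-1)$. Apply induction.
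\end{proof}

We now relax the problem in two ways. For $\eta\ge0$, define $c_\eta$ as in~\eqref{eq:cap}, with $p(\xi)$ replaced by
\[
p(\xi)+\eta\,\ell(w,e).
\]
Thus $c_\eta\ge c_0=c$. Let $P(s,\eta)$ be the set of cocirculations $h$ with
\[
h(e)\le c_\eta(e)\ \text{ for all arcs $e$},\qquad \delta_h(\rho)\ge-s\ \text{ for all rhombi $\rho$}.
\]
The set of solutions is $P(0,0)$. For $h\in P(s,\eta)$, an arc or a rhombus is {\em tight} if its inequality holds with equality.

In the rest of this section we assume that {\em every corner, convex or reflex, is marked}. Then all capacities are finite. Indeed, walk backwards along tandems from an arc with direction $\xi$. Each move decreases the inner product of the tail with $\xi$, so the walk stops at some arc $e_0$. There is at most one little triangle at the tail of $e_0$ on each side of $e_0$, since two consecutive ones would give another tandem. So this tail is a convex corner. As $h$ is skew, it follows that $P(s,\eta)$ is bounded.

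\begin{lemma}\label{lm:lift}
Suppose that all corners are marked and that \eqref{eq:monot} and \eqref{eq:pair} hold. Let $\eta>0$, $s\ge n\eta$ and $P(s,\eta)\ne\emptyset$. Then the polytope $P(s,\eta)$ has a vertex $h$ for which

{\rm(i)} the tight rhombi have pairwise disjoint interiors, and

{\rm(ii)} no tight arc lies on the diagonal of a tight rhombus.
\end{lemma}

\begin{proof}
First let $h$ be any point of $P(s,\eta)$. The {\em slack} of a rhombus $\rho$ is $\delta_h(\rho)+s\ge0$. We denote it by $x(vv')$, where $vv'$ is the diagonal of $\rho$. The {\em gap} of a trapezoid is the sum of the slacks of its two rhombi. By~\eqref{eq:trap}, a trapezoid at $v$ with axis $\pm\xi$ has gap
\begin{equation}\label{eq:gap}
2s+h(v-\xi,v)-h(v,v+\xi).
\end{equation}
An axis is {\em narrow at} $v$ if there is a trapezoid at $v$ with this axis and with gap less than $s$. Define
\[
u(v):=\min\{2,\ \text{the number of axes narrow at $v$}\}.
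\]
If $v$ carries a mark $(v,p)$, then~\eqref{eq:gap} is at least $2s-p(-\xi)-p(\xi)=2s$, so $u(v)=0$. Hence a vertex with a narrow axis is inner or has angle $180^\circ$. In both cases the following holds:
\begin{equation}\label{eq:any}
\parbox{0.82\textwidth}{if an axis is narrow at $v$, then each little triangle at $v$ lies in a trapezoid at $v$ with this axis and with gap less than $s$.}
\end{equation}

\smallskip
\noindent{\bf Claim 1.} {\em If a tight rhombus has obtuse vertices $v,v'$ and acute vertices $a,a'$, then $u(a)+u(a')\le u(v)+u(v')$.}

\smallskip
Let $I,J,K$ be the axes parallel to $av$, $av'$, $vv'$, respectively. Write $[I,v]$ for 1 if $I$ is narrow at $v$ and for 0 otherwise, and similarly for other axes and vertices.

Suppose $I$ or $K$ is narrow at $a$. By~\eqref{eq:any}, the triangle $avv'$ lies in a trapezoid at $a$ with that axis and with gap less than $s$. The edge $av'$ lies inside this trapezoid, so $av'$ is inner and $x(av')<s$. The trapezoid at $v'$ that has $v'a$ and $v'v$ inside it has axis $I$ and gap $x(av')+0<s$. So $I$ is narrow at $v'$. In the same way, if $J$ or $K$ is narrow at $a$, then $J$ is narrow at $v$. It follows that
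\[
u(a)\le[I,v']+[J,v].
\]
The central symmetry of the rhombus gives $u(a')\le[I,v]+[J,v']$. Adding the two inequalities proves the claim.

\smallskip
\noindent{\bf Claim 2.} {\em If $e=(t,v)$ is a tight arc, then $u(v)\le u(t)$. If moreover $e$ lies on the diagonal of a tight rhombus, then $u(t)\ge1$.}

\smallskip
Let $\xi$ be the direction of $e$. When the corresponding rhombi exist, put
\[
x^0:=x(tv),\qquad x^\pm:=s+h(e)-h(e+\xi^\pm).
\]
Thus $x^\pm$ is the slack of the rhombus of the tandem $(e,e+\xi^\pm)$. By~\eqref{eq:any}, if the axis of $\xi^\pm$ is narrow at $v$, then $e$ is inner and the gap in question is $x^0+x^\pm$.

Suppose first that $e$ is outer and $h(e)=\sigma(e)$. Then only the axis of $\xi$ could be narrow at $v$, and in that case $(v,v+\xi)$ would be an outer arc. By~\eqref{eq:monot} the gap would be at least $2s$. So $u(v)=0$.

Otherwise $h(e)=p(\xi)+\eta\,\ell(w,e)$ for some $(w,p)\in W$ with $e$ reachable from $w$. Let $(i,j)$ be the type. We check that Lemma~\ref{lm:route} applies. Suppose a route from $w$ to $e$ has a pivot $w'$ carrying a mark $(w',p')$. For the arc $e'=(w'-\xi,w')$ we have $c(e')\le p(\xi)$ and $c(\overline{e'})\le-p'(\xi)$. So $p'(\xi)\le p(\xi)$ by~\eqref{eq:pair}. Also $e$ is reachable from $w'$, with both entries of the type smaller than before. Hence $c_\eta(e)\le p'(\xi)+\eta\,\ell(w',e)<h(e)$, a contradiction.

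If there is a trapezoid at $v$ with axis $\pm\xi$, then $(v,v+\xi)$ is reachable from $w$ with type $(i+1,j+1)$. So $h(v,v+\xi)\le h(e)+\eta$, and the gap is at least $2s-\eta\ge s$. Thus the axis of $\xi$ is not narrow at $v$. If $e$ is outer, this gives $u(v)=0$, so let $e$ be inner. The arcs $e+\xi^+$ and $e+\xi^-$, when they form tandems with $e$, have types $(i+1,j)$ and $(i,j+1)$. Therefore
\begin{equation}\label{eq:xpm}
x^\pm\ge s-\eta,\qquad\text{and}\qquad x^-\ge s\ \text{ if } i>j .
\end{equation}

{\em Case 1: $i\ne j$.} By symmetry let $i>j$. By~\eqref{eq:xpm}, only the axis of $\xi^+$ can be narrow at $v$, and its gap there is at least $x^0+s-\eta$. By Lemma~\ref{lm:route}(a), the pair $(e-\xi^+,e)$ is a tandem and $e-\xi^+$ is reachable from $w$ with type $(i-1,j)$. So $h(e-\xi^+)\le h(e)-\eta$, and the rhombus of this tandem has slack at most $s-\eta$. Its diagonal joins $t$ to $t+\xi^-$. This diagonal and the edge $tv$ lie inside a trapezoid at $t$ with axis $\pm\xi^+$, whose gap is at most $x^0+s-\eta$. Hence, if the axis of $\xi^+$ is narrow at $v$, it is narrow at $t$. It is also narrow at $t$ if $x^0=0$. Both assertions follow.

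{\em Case 2: $i=j$.} Then $t=w+i\xi$, and $w+\xi,\dots,w+i\xi$ are inner vertices by Lemma~\ref{lm:route}(b). So the arcs $(w+k\xi,\,w+k\xi+\xi^+)$, $k=0,\dots,i$, form a route of type $(0,i)$, and the arcs $(w+k\xi,\,w+k\xi+\xi^-)$ form a route of type $(i,0)$. (For $i=0$ these arcs exist because $e$ is inner.) Hence $h(t,t+\xi^\pm)\le p(\xi^\pm)+\eta i$. Since $h(e)=p(\xi^+)+p(\xi^-)+\eta i$, we get
\[
x^0=s+h(e)-h(t,t+\xi^+)-h(t,t+\xi^-)\ge s-\eta i\ge\eta .
\]
So the rhombus with diagonal $tv$ is not tight. Also $x^0+x^\pm\ge s$ by~\eqref{eq:xpm}, whence $u(v)=0$. This proves Claim~2.

\smallskip
Now fix a corner $v_0$, and for each vertex $v$ fix a path $Q_v$ from $v_0$ to $v$. Let $h$ be a vertex of $P(s,\eta)$ maximizing $L(h):=\sum_v h(Q_v)$, and define $u$ for this $h$. By the two claims, $h+\varepsilon h_u\in P(s,\eta)$ for small $\varepsilon>0$. Since $u(v_0)=0$, we have $L(h_u)=\sum_v u(v)$. The maximality of $h$ forces $u\equiv0$.

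Two tight rhombi with a common triangle would form a trapezoid with gap $0$, so (i) holds. Property (ii) follows from the second assertion of Claim~2.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

The arcs leaving a convex corner lie in a sector of at most $120^\circ$. So for any $M$ there is an integer mark $(w,p)$ at such a corner with $p\ge M$ on the directions of all these arcs. We call it an {\em $M$-mark}.

\begin{proof}[Proof of Theorem~\ref{tm:puzzle}]
Let $h$ be a solution. Then $h\le c$, which gives~\eqref{eq:pair}. The sum of $h$ over the active arcs of a triangle is zero, and hence so is its sum over the active arcs of the exterior. An arc is active for at most one piece of a puzzle $\Pi$. Therefore
\[
c(b(\Pi))\ge h(b(\Pi))=\sum_{\text{rhombi }\rho\in\Pi}\delta_h(\rho)\ge0 .
\]

Conversely, assume \eqref{eq:pair} and \eqref{eq:puz}. Add an $M$-mark at every convex corner. For large $M$ the finite capacities do not change and the others become at least $M$, so \eqref{eq:pair} and \eqref{eq:puz} still hold. A solution for the new data is a solution for the old. We may thus assume that all corners are marked and that $c$ is finite.

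There is a cocirculation $h\le c$, not necessarily concave. Otherwise the Farkas lemma would give a dual solution with $g=0$ and $\sum d(e)c(e)<0$. It would be simple, contrary to Lemma~\ref{lm:slice}. So for each $\eta\ge0$ the set $P(s,\eta)$ is nonempty when $s$ is large.

Suppose $P(0,0)$ is empty. By compactness, $P(n\eta,\eta)$ is empty for some $\eta>0$. Fix this $\eta$, and consider the linear program of minimizing $s$ over the pairs $(h,s)$ with $h\in P(s,\eta)$. Its optimal value $s_0$ is greater than $n\eta$. By duality there is a dual solution $(z,g,d)$ with
\[
\sum_\rho g(\rho)=1,\qquad \sum_e d(e)c_\eta(e)=-s_0 .
\]
For every $h\in P(s_0,\eta)$, complementary slackness shows that $g$ is supported on tight rhombi and $d$ on tight arcs. Taking $h$ from Lemma~\ref{lm:lift}, we see that $(z,g,d)$ is simple. But
\[
\sum_e d(e)c(e)\le\sum_e d(e)c_\eta(e)=-s_0<0,
\]
which contradicts Lemma~\ref{lm:slice}.
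\end{proof}

The last step of the next proof is the cycle argument of~\cite{KT,Bu}.

\begin{proof}[Proof of Theorem~\ref{tm:int}]
Add $M$-marks at the convex corners, with $M$ so large that a given solution remains a solution. Then $c$ is finite and integer, \eqref{eq:pair} holds, and $P(n\eta,\eta)\ne\emptyset$ for all $\eta>0$. Let $h_\eta$ be the vertex of $P(n\eta,\eta)$ given by Lemma~\ref{lm:lift}. Choose a sequence $\eta\to0$ along which the set $T$ of tight rhombi and the set $S$ of tight arcs are constant and $h_\eta$ converges to some $h$. Then $h$ is a solution, $\delta_h=0$ on $T$, and $h$ is integer on $S$. Since $h_\eta$ is a vertex,
\begin{equation}\label{eq:rigid}
\text{a cocirculation $h'$ with $\delta_{h'}=0$ on $T$ and $h'=0$ on $S$ is zero.}
\end{equation}

We show that $h$ is integer. Form a multigraph whose nodes are the exterior and the little triangles not covered by $T$. Its edges are the {\em strands}: the maximal sequences of parallel edges of $G$, other than diagonals of rhombi in $T$, in which consecutive members are opposite sides of a rhombus in $T$. As the rhombi in $T$ do not overlap, each edge that is not such a diagonal lies in exactly one strand, and each strand joins two nodes, possibly equal. The function $h$ is constant on the equally directed arcs of a strand. Call the strand {\em fractional} if this value is not an integer.

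Suppose $h$ is not integer. The value on a diagonal is a sum of two values on sides, so some strand is fractional. A triangle node cannot meet exactly one fractional strand, because its three values have zero sum. A forest with an edge has at least two leaves, so the fractional strands contain a cycle, possibly a loop.

Travel around this cycle. Put $h'(e)=1$ and $h'(\bar e)=-1$ for each arc $e$ of its strands that is crossed from right to left, and put $h'=0$ on all other strands. The sum of $h'$ around each triangle node is zero, and $h'$ agrees on opposite sides of each rhombus in $T$. So $h'$ extends to the diagonals as a nonzero cocirculation with $\delta_{h'}=0$ on $T$. By Lemma~\ref{lm:lift}(ii), each arc in $S$ belongs to a strand, and this strand is not fractional. So $h'=0$ on $S$, contrary to~\eqref{eq:rigid}.
\end{proof}

\section{Grids with Notches}\label{sec:notch}

We prove Theorem~\ref{tm:notch} by chaining copies of a block that doubles a parameter. Fix a direction $\xi$ and write $(i,j)$ for the point $i\xi+j\xi^+$. The six directions, in counterclockwise order, are
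\[
(1,0),\ (0,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1).
\]

Let $m$ be an integer function on the inner edges of a simply connected grid. At an inner vertex, denote its values in the six directions by $m_1,\dots,m_6$. Suppose that at each inner vertex it satisfies the usual hexagon condition (cf.~\cite{KT})
\begin{equation}\label{eq:hex}
m_1-m_4=m_3-m_6=m_5-m_2 .
\end{equation}
Then there is an integer cocirculation whose discrepancy at the rhombus with diagonal $e$ is $m(e)$, for every inner edge $e$. Indeed, start with zero on one triangle and pass from triangle to triangle by~\eqref{eq:tandem}. The gradient jumps across an edge $e$ by a normal vector proportional to $m(e)$, and~\eqref{eq:hex} says that the jumps around an inner vertex cancel.

\medskip
\noindent{\bf The grid.} The {\em hexagon} of a point is the union of the six little triangles around it. The {\em block} is the union of the hexagons of the five points in the table below. It consists of 20 little triangles, and its boundary vertices are, in order,
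\[
(0,0),(1,-1),(2,-1),(2,0),(3,0),(3,1),(2,2),(1,2),(0,3),(-1,3),(-1,2),(-1,1).
\]
Each of its inner edges meets one of the five points.
\[
\begin{array}{c|c|r}
\text{point}&(m_1,\dots,m_6)&\text{weight}\\ \hline
(0,1)&(1,0,0,1,0,0)&-1\\
(0,2)&(1,1,1,2,0,2)&-1\\
(1,0)&(1,2,0,2,1,1)&-1\\
(1,1)&(0,3,2,1,2,3)&-2\\
(2,1)&(1,1,2,0,2,1)&2
\end{array}
\]
For $k\ge0$ put $w_k:=k\,(3,1)$ and
\[
a_k:=w_k+(0,1),\qquad q_k:=w_k+(1,1),\qquad r_k:=w_k+(-1,0).
\]
Thus $r_{k+1}=w_k+(2,1)$. Let $e_k$ be the edge from $w_k$ to $w_k+(-1,1)$. The rhombus with diagonal $e_k$ has acute vertices $r_k$ and $a_k$.

The right half of $G_N$ consists of the hexagon of $r_0$, the translates of the block by $w_0,\dots,w_{N-1}$, and the triangle spanned by $e_N$ and $a_N$. Consecutive parts of this list meet exactly in $e_0,\dots,e_N$, respectively, and other pairs of parts are disjoint. The left half is the image of the right half under the central symmetry $v\mapsto v':=(-3,0)-v$. The two halves meet exactly in the rhombus with diagonal $r_0r_0'$, whose acute vertices $(-2,1)$ and $(-1,-1)$ are outer. So $G_N$ is simply connected and has $40N+12$ little triangles. Its inner vertices are the centres of the hexagons used, and its notches are $w_k$ and $w_k'$ for $0\le k<N$.

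Define $m$ by the table in each block and by the last row of the table at $r_0$. Put $m(e_k)=0$ for $0\le k\le N$, and extend $m$ to the left half by symmetry. The rows agree on their common edges and satisfy~\eqref{eq:hex}. Let $h^*$ be an integer cocirculation with discrepancies $m$. Call a rhombus {\em flat} if its discrepancy is zero. The diagonals of the flat rhombi are $r_0r'_0$, the edges $e_k$ for $k\le N$, the edges $q_kr_{k+1}$ and four edges at $a_k$ for $k<N$, and their symmetric images.

\begin{proof}[Proof of Theorem~\ref{tm:notch}]
For real $\alpha,\beta,\beta'$, consider the functions $u$ on $V(G_N)$ with
\[
u(-2,1)=\alpha,\qquad u(a_N)=\beta,\qquad u(a_N')=\beta',
\]
and $u=0$ at all other outer vertices. The cocirculations $4h^*+h_u$ have a common border $\sigma(\alpha,\beta,\beta')$, and every cocirculation with this border has this form. We claim that, for $|\alpha|,|\beta|,|\beta'|\le1$,
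\begin{equation}\label{eq:slice}
\sigma(\alpha,\beta,\beta')\ \text{is extendable}\iff 2^N\alpha+\beta+\beta'\le0 .
\end{equation}

Let $4h^*+h_u$ be concave. Then $h_u$ has nonnegative discrepancy at each flat rhombus. The diagonal $e_k$ gives $u(r_k)+u(a_k)\le0$. For $k<N$, the two diagonals joining $a_k$ to $w_k$ and to $w_k+(1,0)$ together give $u(q_k)\le2u(a_k)$, and the diagonal $q_kr_{k+1}$ gives $u(q_k)+u(r_{k+1})\ge0$. Hence $u(r_{k+1})\ge2u(r_k)$ for $k<N$. Using also the left half and the diagonal $r_0r'_0$, we obtain
\begin{equation}\label{eq:chain}
2^Nu(r_0)\le-\beta,\qquad 2^Nu(r_0')\le-\beta',\qquad u(r_0)+u(r_0')\ge\alpha .
\end{equation}
These imply the inequality in~\eqref{eq:slice}.

Conversely, suppose that inequality holds. Put $\tau:=-2^{-N}\beta$ and $u(r_0):=\tau$. At each inner vertex of the block translated by $w_k$, let $u$ be $2^k\tau$ times the weight in the table. Do the same on the left with $\tau':=-2^{-N}\beta'$. Then $h_u$ has discrepancy $\tau+\tau'-\alpha\ge0$ at the rhombus with diagonal $r_0r_0'$, and zero at all other flat rhombi. Since $|u|\le1$, its remaining discrepancies are at least $-4$. So $4h^*+h_u$ is concave, and~\eqref{eq:slice} is proved.

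(a) Restrict the given system to the borders $\sigma(\alpha,\beta,\beta')$. By~\eqref{eq:slice}, one of its inequalities becomes a positive multiple of $2^N\alpha+\beta+\beta'\le0$. The coefficient of $\beta$ in it is a nonzero integer, so that of $\alpha$ is at least $2^N$ in absolute value. But $\alpha$ enters $\sigma$ only on the two outer edges at $(-2,1)$, with coefficients $\pm1$. Hence one of these edges has a coefficient of absolute value at least $2^{N-1}$.

(b) The border $\sigma(0,1,-1)$ is integer, and it is extendable by~\eqref{eq:slice}. By~\eqref{eq:chain}, each extension has $u(r_0)=-2^{-N}$. Its value on the arc $(w_0,r_0)$ therefore has denominator $2^N$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

{\em First}, the growth in Theorem~\ref{tm:notch}(a) is governed by the number $k$ of notches. Corollary~\ref{cor:border}(b) gives a linear system in $\sigma$ and $2k$ further variables, and the absolute values of the coefficients in each row add up to at most $2|E(G)|$. Eliminating these variables leads to combinations of at most $2k+1$ rows, whose multipliers are minors of order at most $2k$. So the extendable borders can always be described with integer coefficients of absolute value at most $(2k+1)(2|E(G)|)^{2k+1}$. The grids $G_N$ show that exponential dependence on $k$ is unavoidable.

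\smallskip
{\em Second}, unbounded denominators were already known for vertices of polytopes of hives and of Gelfand--Tsetlin patterns~\cite{K2,DM}. Those polytopes still contain integer points, whereas in Theorem~\ref{tm:notch}(b) every extension is fractional. We also note that marks cannot be replaced in Theorem~\ref{tm:int} by bounds on arbitrary inner arcs. Karzanov~\cite{K2} gave a concave cocirculation in a convex grid whose integer values cannot all be kept by an integer concave cocirculation.

\smallskip
{\em Third}, we do not claim that the inequalities in Theorem~\ref{tm:puzzle} are irredundant. For a triangle without marks, the nontrivial facets correspond to the rigid puzzles~\cite{KTW}, and the extension of this fact to convex grids is outlined in~\cite{K1}. We leave open the description of the facets in the presence of reflex corners or marks.

\end{document}
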